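# ON THE ALMOST SURE GAUSSIAN APPROXIMATION OF TRACES OF LARGE RANDOM MATRICES WITH INDEPENDENT ENTRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n$ be the normalized $n\times n$ corners of one infinite real Wigner matrix with finite fourth moment. We couple the whole sequence of resolvent traces $\operatorname{tr}(H_n-z)^{-1}$, together with all smooth linear eigenvalue statistics, to an explicit Gaussian process, and determine for every $\kappa\in(0,1)$ when the error can be made $o(n^{-\kappa})$ with probability 1. For $\kappa<1/2$ it is necessary and sufficient that the off-diagonal entries have $4/(1-\kappa)$ moments and the diagonal entries $2/(1-2\kappa)$ moments. For $1/2\le\kappa<1$ the criterion does not depend on $\kappa$, so an error $o(n^{-1/2})$ can always be improved to $o(n^{-1+\epsilon})$. The exponent $\kappa=1$ fails already for the Gaussian Orthogonal Ensemble. Under four moments alone we obtain the law of the iterated logarithm.

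## I. INTRODUCTION

The macroscopic spectral theory of Wigner matrices runs parallel to the theory of sums of independent random variables. The semicircle law [1] is its law of large numbers, and the Gaussian fluctuation of traces is its central limit theorem. For sums there is a stronger description, due to Strassen [2] and to Komlós, Major and Tusnády [3]: the entire sequence stays close to one Brownian path, at a distance governed by the moments of the summands. This paper gives such a description for Wigner matrices.

Let $W_{ij}=W_{ji}$, $1\le i\le j<\infty$, be independent real random variables, with one common law on the diagonal and another above it. We set
$$H_n=n^{-1/2}[W_{ij}]_{i,j=1}^n,\qquad \mathbf EW_{ij}=0,\quad \mathbf EW_{12}^2=1,\quad \mathbf EW_{12}^4+\mathbf EW_{11}^2<\infty . \tag{1}$$
Let $\rho$ be the semicircle law on $[-2,2]$ and $r(z)=\int(x-z)^{-1}d\rho(x)$.

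Following earlier work of Girko, Khorunzhy, Khoruzhenko and Pastur [4] proved that the centered trace of $(H_n-z)^{-1}$ is asymptotically Gaussian for $|\Im z|\ge2$. They computed its covariance and, under five moments, the first correction to its mean. The theorem was later extended to $\operatorname{tr}f(H_n)$ for wide classes of $f$ [5–8]. For entries with all moments, Bao and He [9] found the rate in Kolmogorov distance for a single statistic at a single $n$. It is $n^{-1/2+\epsilon}$ or $n^{-1+\epsilon}$, depending on $f$ and on $\mathbf EW_{11}^3$. Borodin [10] obtained the joint limit for finitely many corners and related it to the Gaussian free field.

All these statements concern convergence in distribution. Almost sure fluctuation laws along the sequence $H_n$ are known for the largest eigenvalue [11,12], and an almost sure central limit theorem is known for traces of non-Hermitian matrices [13]. We know of no earlier strong invariance principle for linear statistics of (1).

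To describe the result, let $T_k(2\cos\theta)=2\cos k\theta$ and $f_k=\pi^{-1}\int_0^\pi f(2\cos\theta)\cos k\theta\,d\theta$, so that $f=f_0+\sum_{k\ge1}f_kT_k$ and $\int f\,d\rho=f_0-f_2$. Put
$$\sigma_1^2=\mathbf EW_{11}^2,\qquad \sigma_2^2=\mathbf EW_{12}^4-1,\qquad \sigma_k^2=2\quad(k\ge3).$$
Given independent standard Brownian motions $B_1,B_2,\dots$, define $R_n(f)$ by
$$\operatorname{tr}f(H_n)=n\int f\,d\rho+\sum_{l\ge1}(\sigma_l^2-1)f_{2l}+\sum_{k\ge1}\sigma_k\sqrt k\,f_k\,\frac{B_k(n^k)}{n^{k/2}}+R_n(f). \tag{2}$$
For $f(x)=(x-z)^{-1}$ one has $f_k=r(-r)^k/(1-r^2)$. When $\sigma_1^2=2$, the second term of (2) is then the correction found in [4], and the third has the covariance found there.

We prove that the $B_k$ can be chosen so that $R_n=o(n^{-\kappa})$ almost surely if and only if
$$\mathbf E|W_{12}|^{4/(1-\kappa)}+\mathbf E|W_{11}|^{2/(1-2\kappa)}<\infty\qquad\text{when }0<\kappa<\tfrac12, \tag{3}$$
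$$\mathbf E\frac{W_{12}^8}{\log^2(2+|W_{12}|)}<\infty,\quad W_{11}\text{ is Gaussian},\quad \sigma_1=0\text{ if }\sigma_2=0,\qquad\text{when }\tfrac12\le\kappa<1. \tag{4}$$
Here the zero variable counts as Gaussian. Under (1) alone the error is $o(\sqrt{\log\log n})$.

Unlike [4], we take the entries identically distributed, which is the natural setting for necessary moment conditions. We do not try to minimize the smoothness of $f$.

Section II lists the tools. In Section III we expand the change of the traces caused by one new row and column. In Section IV we construct the coupling for truncated entries. Section V contains the main theorem, and Section VI derives the law of the iterated logarithm and excludes $\kappa=1$. Three lemmas are proved in the appendices.

## II. PRELIMINARIES

We write $\|\cdot\|_q$ for the $L^q$ norm, with $q\ge2$. Couplings are combined by the usual gluing lemma and realized on an extension of the probability space.

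By a *truncated ensemble* we mean a symmetric array $X_{ij}$ of independent centered variables, $i\le j$, with $\mathbf EX_{ij}^2=1$ for $i<j$ and with the following properties. The law of $X_{ij}$, $i<j$, and that of $X_{jj}$ depend only on the interval $(2^{l-1},2^l]$ containing $j$. Each of the sequences $\sigma_{1,j}^2=\mathbf EX_{jj}^2$ and $\sigma_{2,j}^2=\mathbf EX_{ij}^4-1$ either vanishes identically or is bounded away from $0$ and $\infty$. We put $\sigma_{k,j}^2=2$ for $k\ge3$. Finally, the array is of one of two types.

* **Type A.** For some $\alpha\in(0,\frac12)$, $X_{ij}^2\le Cj^{1-\alpha}$ for $i<j$, and $|X_{jj}|\le Cj^{1/2-\alpha}$. We set $\psi=\tau=n^{-\alpha}$.
* **Type B.** For $i<j$, $\|X_{ij}\|_\infty^4=o(j\log j)$, and $\mathbf E|X_{ij}|^p$ is bounded for each $p<8$. The $X_{jj}$ are identically distributed and Gaussian. We set $\alpha=\frac12$, $\psi=n^{-1/2}$, $\tau=n^{-1}$.

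The $n\times n$ corner of the array is denoted by $X_n$.

Fix a sufficiently small $\delta>0$ and put $\eta=n^{-\delta}$. An event is *overwhelming* if its probability is $1-O(n^{-D})$ for every $D$. We write $Y\prec y$, or $Y=O_\prec(y)$, if $|Y|\le n^{C\delta}y$ on an overwhelming event, uniformly in all indices, with $C$ independent of $\delta$. For variables with polynomially bounded moments and $y$ a power of $n$, this is equivalent to $\|Y\|_q\le C_qn^{C\delta}y$ for all $q$. It then passes to conditional expectations.

**(i)** If $w_1,\dots,w_n$ are independent, centered, bounded by $M\ge1$ and have bounded fourth moments, then for any complex matrix $A$
$$\|w\cdot Aw-\mathbf E\,w\cdot Aw\|_q\le C_q\|A\|\big(n^{1/2}+(nM^{2q-4})^{1/q}\big). \tag{5}$$
Thus the centered form has variance $O(n\|A\|^2)$ and is $O_\prec(\|A\|(n^{1/2}+M^2))$. Bilinear forms in two independent vectors are a special case.

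**(ii)** For $q>2$, independent centered variables $\xi_i$ can be coupled with independent centered Gaussians $g_i$ of the same variances so that
$$\mathbf E\max_{t\le T}\Big|\sum_{i\le t}(\xi_i-g_i)\Big|^q\le C_q\sum_{i\le T}\mathbf E|\xi_i|^q .$$

**(iii)** Let random vectors $Y_\theta$ have weakly continuous laws. Suppose that $\frac d{d\theta}\mathbf E\phi(Y_\theta)=\mathbf E\,V_\theta\cdot\nabla\phi(Y_\theta)$ for $\phi\in C_c^\infty$, where $\int\mathbf E|V_\theta|^{3/2}d\theta<\infty$. Then the endpoints can be coupled so that, simultaneously for all vectors $u$ and all $q$,
$$\|u\cdot(Y_{\theta_1}-Y_{\theta_0})\|_q\le\int_{\theta_0}^{\theta_1}\|u\cdot V_\theta\|_q\,d\theta .$$
In particular, if $\mathbf E\phi(Y')-\mathbf E\phi(Y)=\mathbf E\,V\cdot\nabla\phi(Y)$ with $V\in L^2$, there is a coupling with
$$\|u\cdot(Y'-Y)\|_q\le q\|u\cdot V\|_q . \tag{6}$$

**(iv)** If $Z$ is a standard Gaussian vector and $\mathbf EF(Z)=0$, there is a vector field $V$ such that $\mathbf EF(Z)\phi(Z)=\mathbf E\,V(Z)\cdot\nabla\phi(Z)$ and $\|u\cdot V\|_q\le2|u|\,\|F\|_q$ for all $u$ and $q$.

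Fact (i) is [14, Lemma B.26] for unit variances. Smaller variances are reduced to that case by adding independent multiples of random signs and using Jensen's inequality. Fact (ii) is Sakhanenko's theorem [15].

For (iii), the superposition principle [16, Theorem 8.2.1] provides a random curve with the laws of $Y_\theta$ as marginals and with velocity field $\mathbf E[V_\theta\mid Y_\theta=\cdot\,]$. Minkowski's inequality gives the first bound. For (6), apply this to the mixtures $(1-\theta)\mathrm{Law}(Y)+\theta\,\mathrm{Law}(Y')$. They dominate $(1-\theta)\mathrm{Law}(Y)$, so the integrand is at most $(1-\theta)^{1/q-1}\|u\cdot V\|_q$. This is a coordinatewise form of the inequality of Peyre and Ledoux [17].

In (iv) take $V(x)=\int_0^{\pi/2}\mathbf E[ZF(x\cos\theta+Z\sin\theta)]\,d\theta$. The identity is the Gaussian covariance formula, and the bound follows from the Cauchy–Schwarz and Jensen inequalities.

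We also use the Burkholder–Rosenthal inequalities and the following lemmas.

**Lemma 1.** *Let $X$ be a truncated ensemble, let $H$ be $X_n/\sqrt n$ or $X_{n-1}/\sqrt n$, and put $K(v)=(1-vH+v^2)^{-1}$. On an overwhelming event $\|H\|\le2+\eta^2/8$ and, uniformly in $|v|\le1-\eta/2$,*
$$\|K\|\prec1,\quad \operatorname{tr}K-n\prec1,\quad K_{ii}-1\prec\psi,\quad K_{ij}\prec\psi^{1/2}\ (i\ne j),\quad \sum_jK_{ij}\prec(n\psi)^{1/2}.$$
*The norm bound holds for all principal submatrices of $H$, and deleting any $m$ rows and the corresponding columns changes $\operatorname{tr}K$ by $O_\prec(m)$.*

The next lemma shows that errors made in coupling a martingale step by step need not accumulate.

**Lemma 2.** *Let $Z_i,e_i\in\mathbf R^d$, $i\le T$, be adapted to a filtration $\mathcal F_i$. Suppose that $Z_i$ is standard Gaussian and independent of $\mathcal F_{i-1}$, that $\mathbf E[e_i\mid\mathcal F_{i-1}]=0$, and that $|e_i|\le\lambda_i$ for constants $\lambda_i>0$. Let $\theta_i$ be the Hilbert–Schmidt norm of $\operatorname{Cov}(Z_i+e_i\mid\mathcal F_{i-1})-I$. Then there is a coupling with independent standard Gaussian vectors $Z_i'$ such that, for all $t,k,q$,*
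$$\Big\|\sum_{i\le t}(Z_i+e_i-Z_i')_k\Big\|_q\le C_q\sum_{i\le t}\Big(\frac{\lambda_i+\lambda_i^3}{t-i+1}+\frac{\|\theta_i\|_q}{\sqrt{t-i+1}}\Big). \tag{7}$$
*The constant does not depend on $d$ or $T$.*

**Lemma 3.** *Let $w=(X_{in})_{i<n}$ in an ensemble of type B. Let $U_k$, $3\le k\le d\le n^\delta$, be nonrandom real symmetric matrices with zero diagonal, satisfying*
$$\|U_k\|\prec1,\qquad (U_k)_{ij}\prec n^{-1/4},\qquad \sum_j(U_k)_{ij}\prec n^{1/4}. \tag{8}$$
*Put $Y_2=cn^{-1/2}\sum_i(w_i^2-1)$ with $c=O(1)$, and $Y_k=n^{-1/2}w\cdot U_kw$. If $\operatorname{Cov}Y-I\prec n^{-1/2}$, then $Y$ can be coupled with a standard Gaussian vector $Z$ so that $Y-Z\prec n^{-1/2}$. The same holds with $Y_2$ omitted.*

## III. EXPANSION OF THE INCREMENTS

For a truncated ensemble put $A_k(n)=n^{k/2}\operatorname{tr}T_k(X_n/\sqrt n)$. Let $\mathbf E_{n-1}$ denote conditioning on $X_{n-1}$, and write $w=(X_{in})_{i<n}$. Set $\beta_{k,n}=\sigma_{k/2,n}^2-1$ for even $k$ and $\beta_{k,n}=0$ for odd $k$.

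**Theorem 1.** *There are functions $D_{n,k}$ of $X_n$ with $\mathbf E_{n-1}D_{n,k}=0$ and the following properties. For $k=1,2$,*
$$A_k(n)-\mathbf EA_k(n)=\sum_{j\le n}kj^{k/2}D_{j,k}. \tag{9}$$
*For $k,l\le n^\delta$ they have polynomially bounded moments, and*
$$A_k(n)-A_k(n-1)=kn^{k/2}\Big[D_{n,k}+\frac{\beta_{k,n}}{2n}+O_\prec\Big(\frac\tau n\Big)\Big]\qquad(k\ge3), \tag{10}$$
$$D_{n,k}\prec\psi,\qquad n\,\mathbf E_{n-1}D_{n,k}D_{n,l}=\sigma_{k,n}^2\mathbf 1_{k=l}+O_\prec(\tau). \tag{11}$$
*For type B, moreover,*
$$nD_{n,2}=\sum_i(w_i^2-1)+O_\prec(1),\qquad nD_{n,k}=w\cdot U_kw+O_\prec(1)\quad(k\ge3), \tag{12}$$
*where the $U_k$ depend on $X_{n-1}$, are real symmetric with zero diagonal, and satisfy (8).*

*Proof.* The generating function of the $T_k$ gives
$$\Phi_n(u):=-\log\det(1-uX_n+nu^2)=\sum_{k\ge1}u^kA_k(n)/k .$$
Take $u=v/\sqrt n$ with $|v|\le1-\eta$, and let $K=K(v)$ correspond to $X_{n-1}/\sqrt n$. Define
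$$c=\frac{v^2}n(\operatorname{tr}K-n),\qquad y(v)=\frac1{1-c}\Big[\frac{vX_{nn}}{\sqrt n}+\frac{v^2}n(w\cdot Kw-\operatorname{tr}K)\Big].$$
By Schur's formula,
$$\Phi_n(u)-\Phi_{n-1}(u)=\operatorname{tr}\log(1-v^2K/n)-\log(1-c)-\log(1-y). \tag{13}$$

Call $X_{n-1}$ *good* if $n$ is large and the bounds of Lemma 1 hold. If it is not good, redefine $y$ by taking $K=I$ and $c=0$. In both cases $\mathbf E_{n-1}y=0$, and $y$ has polynomially bounded moments. The estimates below hold conditionally, uniformly over good $X_{n-1}$.

We have $c\prec1/n$. By (5),
$$y\prec\psi,\qquad \mathbf E_{n-1}|y|^2\prec1/n,\qquad \mathbf E_{n-1}|y|^4\prec\psi^2/n\le\tau/n . \tag{14}$$
Write $K'=K(v')$. The identity $vK-v'K'=(v-v')(1-vv')KK'$ and Cauchy's estimate for the derivative of $v(\operatorname{tr}K-n)$ yield
$$\operatorname{tr}KK'=n/(1-vv')+O_\prec(1).$$
Choose a fixed $m\ge6/\alpha$ and put $P(v)=\sum_{j\le m}y^j/j$. Expanding (13), we obtain
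$$\Phi_n(u)-\Phi_{n-1}(u)=-v^2-\frac{v^4}{2n(1-v^2)}+P(v)+O_\prec(n^{-2}). \tag{15}$$

Let $D_{n,k}$ be the coefficient of $v^k$ in $P-\mathbf E_{n-1}P$. The coefficients of $v$ and $v^2$ in $P$ are always $X_{nn}/\sqrt n$ and $(|w|^2-n+1+X_{nn}^2/2)/n$. Since $A_1(n)=\operatorname{tr}X_n$ and $A_2(n)=\operatorname{tr}X_n^2-2n^2$, this proves (9).

The conditional covariance of $w\cdot Kw$ and $w\cdot K'w$ equals $2\operatorname{tr}KK'+(\sigma_{2,n}^2-2)\sum_iK_{ii}K'_{ii}$. Lemma 1 gives $\sum_iK_{ii}K'_{ii}=n+O_\prec(n\psi^2)$, because the terms linear in $K_{ii}-1$ and $K'_{ii}-1$ sum to $O_\prec(1)$. Hence
$$n\,\mathbf E_{n-1}y(v)y(v')=\sum_{k\ge1}\sigma_{k,n}^2(vv')^k+O_\prec(\tau). \tag{16}$$

We also have
$$\mathbf E_{n-1}y(v)y(v')y(v'')\prec\tau/n. \tag{17}$$
For type A this follows from (14). For type B, $X_{nn}$ is symmetric and independent of $w$, so only the three quadratic forms contribute. Their joint third cumulant is a combination, with bounded coefficients, of the sums
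$$\operatorname{tr}KK'K'',\quad \sum K_{ij}K'_{ij}K''_{ij},\quad \sum K_{ii}K'_{ij}K''_{jj},\quad \sum K_{ij}K'_{ij}K''_{jj},\quad \sum K_{ii}K'_{ii}K''_{ii}$$
and those obtained by permuting the matrices. Each is at most $n\|K\|\|K'\|\|K''\|$ in modulus, which gives (17).

By (14) and (17), $\mathbf E_{n-1}P=\frac12\mathbf E_{n-1}y^2+O_\prec(\tau/n)$, and the conditional covariance of $P(v)$ and $P(v')$ is $\mathbf E_{n-1}y(v)y(v')+O_\prec(\tau/n)$. Now extract coefficients in (15) and (16) by Cauchy's formula on circles of radius $1-\eta$. For $k,l\le1/\eta$ this costs a bounded factor, and (10) and (11) follow.

For type B, $P=vX_{nn}/\sqrt n+v^2(w\cdot Kw-\operatorname{tr}K)/n+O_\prec(1/n)$. Let $U_k$ be the off-diagonal part of the coefficient of $v^{k-2}$ in $K$. Lemma 1 gives (8). It also shows that for $k\ge3$ the diagonal entries of this coefficient are $O_\prec(n^{-1/2})$. By (5) they contribute $O_\prec(1)$ to $nD_{n,k}$. This proves (12). ∎

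## IV. COUPLING FOR TRUNCATED ENSEMBLES

Put
$$t_k(n)=k\sum_{j\le n}\sigma_{k,j}^2\big(j^k-(j-1)^k\big).$$
Let $m_k(n)=\mathbf EA_k(n)$ for $k=1,2$, and $m_k(n)=\sum_{j\le n}\beta_{k,j}(j^{k/2}-(j-1)^{k/2})$ for $k\ge3$. In this section indices $k$ with $\sigma_{k,j}\equiv0$ are omitted.

**Theorem 2.** *A truncated ensemble can be coupled with independent Brownian motions $\tilde B_k$ so that almost surely, uniformly in $k\le n^{\delta/10}$,*
$$A_k(n)=m_k(n)+\tilde B_k(t_k(n))+O(n^{k/2+C\delta}\tau). \tag{18}$$

*Proof.* Cut each interval $(2^{l-1},2^l]$ into equal blocks whose length is a power of 2 comparable to $2^{(1-2\alpha)l}$. For type B take length 1. Let $0=n_0<n_1<\dots$ be the endpoints. Then $i\asymp n_i^{2\alpha}$ and $n_i-n_{i-1}\asymp n_i/i$. The value $\tau_i$ of $\tau$ at $n_i$ is of order $i^{-1/2}$ for type A and $i^{-1}$ for type B.

For $k\le d_i:=\max(2,n_{i-1}^\delta)$ define
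$$\omega_{ik}^2=t_k(n_i)-t_k(n_{i-1})\asymp k^2n_i^k/i,\qquad \xi_{ik}=\omega_{ik}^{-1}\sum_{n_{i-1}<j\le n_i}kj^{k/2}D_{j,k}.$$
By (11), the vectors $\xi_i$ are martingale differences with conditional covariance $I+O_\prec(\tau_i)$. Each summand of $\xi_{ik}$ is $O_\prec(\psi\sqrt i)=O_\prec(1)$. By the Burkholder–Rosenthal inequality, so is every partial sum within the block.

We first couple one block at a time. We seek a standard Gaussian vector $Z_i$, independent of the past, with
$$\xi_i-Z_i\prec i^{1/2}\tau_i . \tag{19}$$
For type A, a vector independent of everything will do. For type B take $Z_{i1}=\xi_{i1}=X_{ii}/\sigma_{1,i}$. For the other coordinates apply Lemma 3 to the leading terms in (12), conditionally on a good $X_{i-1}$ and independently of $X_{ii}$. Its covariance hypothesis follows from (11) and (12). The coupling can be chosen measurably in $X_{i-1}$ [18, Corollary 5.22]. If $X_{i-1}$ is not good, use an independent coupling. For $k>d_i$ let $\xi_{ik}=Z_{ik}$ be new independent standard Gaussians.

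Truncate $\xi_i-Z_i$ at the bound in (19), subtract the conditional mean, and call the result $e_i$. Then $\xi_i-Z_i-e_i$ is $O(i^{-D})$ in every $L^q$, for every $D$. For type B its first coordinate is exactly zero.

Apply Lemma 2 with $\lambda_i=n_i^{C\delta}i^{1/2}\tau_i$ and $\theta_i\prec\tau_i$. As the horizon $T$ grows, the couplings, completed by independent Gaussians, have fixed marginals and are therefore tight. A limit point still satisfies (7), by Fatou's lemma. We obtain an array of independent standard Gaussians $Z'_{ik}$ with
$$\sum_{i\le t}(Z_i+e_i-Z_i')_k\prec\sum_{i\le t}\Big(\frac{i^{1/2}\tau_i}{t-i+1}+\frac{\tau_i}{\sqrt{t-i+1}}\Big)\prec t^{1/2}\tau_t . \tag{20}$$
Choose independent Brownian motions $\tilde B_k$ whose increments over $[t_k(n_{i-1}),t_k(n_i)]$ equal $\omega_{ik}Z'_{ik}$ whenever $k\le d_i$.

The weights $\omega_{ik}$ are monotone in $i$ within each dyadic interval $(N/2,N]$. By (20) and summation by parts, the sum of $\omega_{ik}(\xi_{ik}-Z'_{ik})$ over consecutive blocks in such an interval is $O_\prec(N^{k/2}\tau(N))$. Summing over dyadic $N\le2n$ gives the error allowed in (18), except when $k=1$ for type B. In that case the weights are constant, and (20) itself is the required bound. For type A, an incomplete last block changes both the martingale and $\tilde B_k$ by $O_\prec(\omega_{ik})=O_\prec(n^{k/2}\tau)$.

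With (9) and the Borel–Cantelli lemma, this proves (18) for $k=1,2$. For $3\le k\le n^{\delta/10}$, sum (10) starting from a power of two $n_*\in[n^{1/10},2n^{1/10}]$. Beyond $n_*$ we have $k\le d_i$, and the errors in (10) add up to $O_\prec(n^{k/2}\tau)$. Since $\|X_{n_*}\|\le3\sqrt{n_*}$ eventually,
$$n^{-k/2}|A_k(n_*)|\le2n_*(9n_*/n)^{k/2}=o(1/n).$$
The initial values of $m_k$ and $\tilde B_k$ are likewise $o(n^{k/2-1})$. ∎

## V. ALMOST SURE APPROXIMATION OF THE TRACES

Write $\|f\|_{(s)}=\max_{j\le s}\sup_{|x|\le3}|f^{(j)}(x)|$. Recall that under (1), $\|H_n\|\to2$ almost surely [19].

**Theorem 3.** *Consider the ensemble (1). For each $\kappa\in[0,1)$ there is an integer $s=s(\kappa)$ with the following properties.*

*If $0<\kappa<1$, these statements are equivalent:*

*(a) condition (3) or (4) holds, according to the value of $\kappa$;*

*(b) for some coupling with independent Brownian motions, $\sup_{\|f\|_{(s)}\le1}|R_n(f)|=o(n^{-\kappa})$ almost surely;*

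*(c) for some such coupling, $R_n((\,\cdot-z)^{-1})=o(n^{-\kappa})$ almost surely, uniformly on compact subsets of $\mathbf C\setminus[-2,2]$.*

*If $\kappa=0$, then with no further assumption there is a coupling for which*
$$\sup_{\|f\|_{(s)}\le1}|R_n(f)|=o(\sqrt{\log\log n})\quad\text{almost surely.} \tag{21}$$

**Remarks**

1. Suppose that all entries have, up to scale, one non-Gaussian law with $p>4$ moments. Then the theorem gives $\kappa=\min(1-4/p,\ 1/2-1/p)$, and this rate in turn forces $p$ moments.

2. Applying [3] to $\sum W_{ij}^2$ would suggest that $4/(1-\kappa)$ moments are needed for every $\kappa<1$. But the traces see only complete columns, and a large entry can be hidden in the fluctuation of its own column. The moment in (4) is that of Lai's law of the single logarithm [20], applied to $W_{12}^2$.

*Proof.* Multiplying $(x-z)^{-1}$ by a smooth cutoff shows that (b) implies (c).

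**Step 1: necessity.** Put $\zeta_j=2\sum_{i<j}(W_{ij}^2-1)+W_{jj}^2-\sigma_1^2$. Then
$$\sqrt n\operatorname{tr}T_1(H_n)=\sum_{j\le n}W_{jj},\qquad n\big(\operatorname{tr}T_2(H_n)+n-\sigma_1^2+1\big)=\sum_{j\le n}\zeta_j. \tag{22}$$
Assume (c). Cauchy's formula on $|z|=3$ gives $R_n(T_1),R_n(T_2)=o(n^{-\kappa})$. Taking differences in (22), almost surely
$$W_{nn}=\sigma_1\big(B_1(n)-B_1(n-1)\big)+o(n^{1/2-\kappa}),\qquad \zeta_n=O(\sqrt{n\log n})+o(n^{1-\kappa}).$$

For $\kappa<1/2$, the first relation and the Borel–Cantelli lemma give the diagonal moment in (3). For $\kappa\ge1/2$, it shows that the fixed law of $W_{nn}$ is Gaussian.

Let $x_n=n^{1-\kappa}$ in the first case, and $x_n=C\sqrt{n\log n}$ with $C$ large in the second. The $\zeta_n$ are independent, so $\sum\mathbf P(|\zeta_n|>x_n)<\infty$. Symmetrization and Lévy's inequality for the largest summand give $\sum n\mathbf P(W_{12}^2>2x_n)<\infty$. This is the off-diagonal moment condition in (3) or (4).

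Finally, if $\sigma_2=0$ and $\kappa\ge1/2$, then $\sum_{j\le n}(W_{jj}^2-\sigma_1^2)=o(\sqrt n)$. Hence $W_{11}^2$ is constant, and a Gaussian $W_{11}$ must vanish. Thus (c) implies (a).

**Step 2: truncation.** From now on assume (a), or $\kappa=0$. We construct a truncated ensemble that differs from $W$ in few places. Let $a=1$ for a diagonal pair $e=(j,j)$ and $a=2$ for an off-diagonal pair $e=(i,j)$, $i<j$. Let $N$ be the least power of two with $N\ge j$. Fix $\vartheta>0$ small in terms of $\kappa$, and then $\delta$ much smaller than $\vartheta$. We use two levels $L\le M$, and write $\mu_l=\mathbf E[|W_e|^l;|W_e|>M]$.

For $\kappa<1/2$, put $x_j=j^{1/2-\kappa/a}$ and define $p=p_a$ by $x_j^p=j^a$. Our assumption says that $\mathbf E|W_e|^p<\infty$. Set
$$M=x_NN^{-\vartheta/a},\qquad L=MN^{-p\vartheta},\qquad \epsilon=3\vartheta\max(p_1,p_2).$$

For $\kappa\ge1/2$, leave the diagonal unchanged and put $\epsilon=\vartheta$. Off the diagonal take $L=M=c_N(N\log N)^{1/4}$. For any constant value of $c_N$, condition (4) and Fubini's theorem give
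$$\sum_{N=2^l}N^2\mu_2/M^2<\infty. \tag{23}$$
We may therefore let $c_N\to0$ so slowly that (23) still holds and $M\ge N^{1/4}$.

Take the following independent variables for each $e$:

* $W_e^\circ$ and $W_e^+$, distributed as $W_e$ conditioned on $|W_e|\le M$ and on $|W_e|>M$;
* Bernoulli variables $\chi_e$ and $\chi'_e$, with means $\mu_0$ and $\pi'=\mu_a/L^a\ge\mu_0$;
* a variable $W'_e$ with $|W'_e|\le2L$, specified below.

Realize $W$ and define $X$ by
$$W_e=(1-\chi_e)W_e^\circ+\chi_eW_e^+,\qquad X_e=(1-\chi'_e)W_e^\circ+\chi'_eW'_e .$$

We choose $W'_e$ so that $X_e$ and $W_e$ have the same first $a$ moments. With $\lambda=(1-\pi')/(1-\mu_0)\le1$, this requires
$$\pi'\mathbf EW'_e=\lambda\mathbf E[W_e;|W_e|>M],\qquad\text{and, if }a=2,\qquad \pi'\mathbf EW_e'^2=1-\lambda+\lambda\mu_2 .$$
For $a=1$ a constant works. For $a=2$, the inequality $\mu_1^2\le\mu_0\mu_2\le\pi'\mu_2$ shows that the prescribed variance is nonnegative, and the prescribed second moment is at most $L^2+2$. Take two equally likely values.

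This construction applies for $j$ larger than some power of two $j_0$. For $j\le j_0$ put $\chi_e=\chi'_e=1$, $W^\circ_e=0$ and $W_e^+=W_e$, and let $W'_e$ have a fixed bounded centered law with variance 1 and nonconstant square. When $\sigma_a=0$, the corresponding entries are left unchanged. For all unchanged entries, $\chi_e=\chi'_e=0$ and $W_e^\circ=W_e$.

Then $X$ is of type A with $\alpha=\kappa+\vartheta$ if $\kappa<1/2$, and of type B otherwise. It is independent of the array $(\chi_e,W_e^+)$. The definitions give
$$\pi'\le Cj^{-a+\epsilon},\qquad \sigma_{a,j}^2=\sigma_a^2+O(\mu_{2a}),\qquad \mu_{2a}=o(1),\qquad \mu_{2a}=O(j^{-2\kappa'+\epsilon}), \tag{24}$$
where $\kappa'=\min(\kappa,\frac12)$. We apply Theorem 2 to $X$, keeping the $\tilde B_k$ independent of $(\chi_e,W_e^+)$. Its error is $o(n^{k/2-\kappa})$.

**Step 3: the traces of $T_k$, $k\ge3$.** Let $\mathcal S=\{e:\chi_e+\chi'_e>0\}$, and let $J=J_n$ be the set of indices occurring in pairs of $\mathcal S$ within the $n\times n$ corner. The set $\mathcal S$ is independent of $W^\circ$. By (24), $\mathbf E|J_n|\le Cn^\epsilon$. Markov's inequality and the Borel–Cantelli lemma along powers of two show that almost surely, for large $n$,
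$$|J|\le Cn^{2\epsilon},\qquad \max_{i,l\in J}|W^\circ_{il}|\le Cn^{3\epsilon},\qquad \max_{i\in J,\ l\le n,\ l\ne i}|W^\circ_{il}|\le Cn^{1/4+\epsilon}. \tag{25}$$
The second bound uses two moments and the third uses four.

The expected number of intersecting pairs of distinct elements of $\mathcal S$ is at most $C\sum_i i^{-2+2\epsilon}<\infty$. So all but finitely many elements are disjoint from the others. For $\kappa\ge1/2$, the set $\mathcal S$ is itself finite by (23).

For $Y\in\{W,X\}$, let $S^Y$ be the $J\times J$ matrix with entries $n^{-1/2}Y_e\mathbf 1_{e\in\mathcal S}$. For $\kappa<1/2$ the moment assumptions give $Y_e=o(x_j)$ almost surely. In all cases, therefore,
$$\|S^Y\|=o(n^{-\kappa/2}).$$

The matrices $W$ and $X$ agree outside $J\times J$. Let $K^J$ be the matrix $K(v)$ of their common minor on the complement of $J$, and let $h$ be their common off-diagonal block, divided by $\sqrt n$. Schur's formula gives
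$$\det(1-vY_n/\sqrt n+v^2)=(\det K^J)^{-1}\det(1-vS^Y+\Lambda). \tag{26}$$
Here $\Lambda=v^2(I-h^TK^Jh)-vn^{-1/2}[W_e^\circ\mathbf 1_{e\notin\mathcal S}]_{J\times J}$ is the same for both choices of $Y$.

Condition on $\mathcal S$ and on the minor, and truncate the entries of $\sqrt n\,h$ at the level in (25). They are independent and have bounded fourth moments. In row $l$, their means and the deviations of their variances from 1 are $O(l^{-1/2})$. These deviations contribute $O_\prec(n^{-1/2})$ to the entries of $h^TK^Jh$. Lemma 1 gives $\|K^J\|\prec1$ and $\operatorname{tr}K^J-n\prec1+|J|$. So (5), (25) and a net in $v$ yield, almost surely for large $n$,
$$\sup_{|v|\le1-\eta}\|\Lambda\|\le n^{-1/2+C\epsilon}.$$
In particular, (26) does not vanish in this disc, whence
$$\|H_n\|\le(1-\eta)+(1-\eta)^{-1}\le2+2\eta^2. \tag{27}$$

Differentiating $\log\det(1-\theta vS^Y+\Lambda)$ in $\theta\in[0,1]$ gives
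$$\log\det(1-vS^Y+\Lambda)=\log\det(1+\Lambda)+\log\det(1-vS^Y)+O(|J|\,\|S^Y\|\,\|\Lambda\|).$$
Comparing coefficients in (26), we find, uniformly in $k\le n^\delta$,
$$\operatorname{tr}T_k(H_n)-n^{-k/2}A_k(n)=\operatorname{tr}(S^W)^k-\operatorname{tr}(S^X)^k+O(n^{-1/2-\kappa/2+C\epsilon}).$$
The last term is $o(n^{-\kappa})$ because $\kappa<1$.

Let $k\ge3$. If $\kappa>0$, then $|\operatorname{tr}(S^Y)^k|\le Cn^{2\epsilon-3\kappa/2}=o(n^{-\kappa})$. If $\kappa=0$, disjointness gives
$$|\operatorname{tr}(S^Y)^k|\le o(1)+n^{-1}\sum_{j\le n}Y_{jj}^2+2n^{-2}\sum_{i<j\le n}Y_{ij}^4=O(1).$$
Here we used the strong law for $W$ and Kolmogorov's variance criterion for $X$.

By (24), $n^{-2}m_4(n)=\sigma_2^2-1+o(n^{-\kappa})$. For the other $k\ge3$, the quantity $n^{-k/2}m_k(n)$ is exactly the constant term of (2) for $f=T_k$. Also $t_k(n)=2kn^k$ for $k\ge3$. Setting $B_k(t)=\tilde B_k(2kt)/\sqrt{2k}$, we conclude that
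$$\max_{3\le k\le n^{\delta/10}}|R_n(T_k)|=o(n^{-\kappa})\ \text{ if }\kappa>0,\qquad O(1)\ \text{ if }\kappa=0. \tag{28}$$

**Step 4: the traces of $T_1$ and $T_2$.** We compare (22) with $A_a(n)-\mathbf EA_a(n)$. For $\kappa\ge1/2$ the difference is zero for $a=1$ and $O(1)$ for $a=2$. In this case put $g_e=0$.

Let $\kappa<1/2$. The centered sums of $W_{jj}^2$ and of $X_{jj}^2$ are $o(n^{1-\kappa})$, by the Marcinkiewicz–Zygmund law and Kolmogorov's criterion respectively. It remains to treat $\sum_e(W_e^a-X_e^a)$, summed over the pairs of kind $a$ with $j\le n$.

Subtract from each summand the centered variable $\chi_e(W_e^+)^a-\mathbf E\chi_e(W_e^+)^a$. What is left is centered, with variance at most
$$C\pi'L^{2a}\le CM^{2a}j^{-a}\le Cx_j^{2a}j^{-a-2\vartheta}.$$
By Kolmogorov's criterion its sum is $o(x_n^a)$.

The variable $\chi_eW_e^+$ equals $W_e\mathbf 1_{|W_e|>M}$. Truncating it at $x_j$ changes only finitely many terms, and changes the sum of the means of the $a$-th powers by $o(x_n^a)$. Moreover
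$$\sum_jj^{a-1}j^{-2a}\,\mathbf E\big[|W_e|^{2p};|W_e|^p\le j^a\big]\le C\,\mathbf E|W_e|^p<\infty .$$
Apply (ii) with $q=2p/a$ on each dyadic range of $j$, and then the Borel–Cantelli lemma. This gives independent centered Gaussians $g_e$, of variance $O(\mu_{2a})$, with
$$\sum_e(W_e^a-X_e^a)=\sum_eg_e+o(n^{a/2-\kappa}).$$
They are built from $(\chi_e,W^+_e)$ and new randomness only, so they are independent of the $\tilde B_k$.

If $\sigma_a=0$, we have already shown that $R_n(T_a)=o(n^{-\kappa})$, and any independent $B_a$ will do. Otherwise, the process $\tilde B_a(t_a(n))+a\sum_eg_e$ has independent Gaussian increments, of variances $a\sigma_a^2(j^a-(j-1)^a)(1+O(\mu_{2a}))$. Rescale the increments to remove the last factor, and interpolate by Brownian bridges. This defines $\sigma_a\sqrt a\,B_a(n^a)$. For $a=1$ and $\kappa\ge1/2$ no rescaling is needed.

The change caused by rescaling is a Gaussian walk of variance $O(\sum_{j\le n}j^{a-1}\mu_{2a}^2)$. By (24) and the Brownian law of the iterated logarithm, it is $o(n^{a/2-\kappa})$ for $\kappa>0$, and $o(n^{a/2}\sqrt{\log\log n})$ for $\kappa=0$. Hence $R_n(T_1)$ and $R_n(T_2)$ obey the required bounds.

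**Step 5: general $f$.** Let $\|f\|_{(s)}\le1$, so that $|f_k|\le C_sk^{-s}$. Put $\tilde f=f-f_0-\sum_{1\le k\le n^{\delta/10}}f_kT_k$. Choose integers $l\ge1/\delta$ and $s\ge2l+1+20/\delta$.

Markov's inequality for polynomials gives $|T_k^{(j)}|\le C_jk^{2j}$ on $[-2,2]$, and also on $|x|\le2+2\eta^2$ when $k\le1/\eta$. Hence $\tilde f$ and its first $l-1$ derivatives are $O(n^{-2})$ on $[-2,2]$, while $\tilde f^{(l)}=O(1)$ on the larger interval. By Taylor's formula at $\pm2$ and (27), $\operatorname{tr}\tilde f(H_n)=O(1/n)$.

The tails $k>n^{\delta/10}$ of the two series in (2) are also $O(1/n)$, because $\sup_{k,n}n^{-k/2}|B_k(n^k)|/\log(2kn)$ is almost surely finite. Since $\sum|f_k|\le C$, Step 4 and (28) prove (b) and (21). ∎

## VI. THE ITERATED LOGARITHM AND THE LIMITING RATE

Relation (21) determines the exact almost sure size of the deviations from the semicircle law.

**Corollary.** *Under (1), with probability 1 the functionals*
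$$f\mapsto(2\log\log n)^{-1/2}\Big(\operatorname{tr}f(H_n)-n\int f\,d\rho\Big)$$
*form, for large $n$, a relatively compact sequence in the norm dual to $\|\cdot\|_{(s)}$, $s=s(0)$. Its limit points are exactly the functionals $f\mapsto\sum_k\sigma_k\sqrt k\,f_kh_k$ with $\sum h_k^2\le1$. In particular, for real $f$ the upper limit equals $(\sum_kk\sigma_k^2f_k^2)^{1/2}$.*

*Proof.* The processes $O_k(t)=e^{-kt/2}B_k(e^{kt})$ are independent stationary Ornstein–Uhlenbeck processes. Almost surely $|O_k(t)|\le C\sqrt{\log(2+k+t)}$ for all $k$ and all $t\ge0$. By (21) and the decay of $f_k$, it suffices to treat finitely many coordinates $O=(O_1,\dots,O_d)$ at $t=\log n$.

For a unit vector $h$, the stationary Gaussian process $h\cdot O$ has unit variance and exponentially decaying correlations. Therefore $\limsup h\cdot O(t)/\sqrt{2\log t}=1$, both in continuous time and along $t=l\log2$ [21]. So the limit set lies in the unit ball and contains the unit sphere. Applying this in dimension $d+1$ and projecting, as in [22], gives the whole ball. ∎

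The range $\kappa<1$ in Theorem 3 cannot be enlarged. For the Gaussian Orthogonal Ensemble, $\zeta_n/2$ in (22) is a centered chi-square variable with $n$ degrees of freedom, so $\mathbf E\zeta_n^3=64n$. Suppose that $R_n(T_2)=o(1/n)$ almost surely. Then $\zeta_n-g_n\to0$ for independent centered Gaussians $g_n$ of variance $8n-4$. By Kolmogorov's criterion, almost surely
$$\frac1{\log N}\sum_{n\le N}\frac{\zeta_n^3}{n^2}\to64,\qquad \frac1{\log N}\sum_{n\le N}\frac{g_n^3}{n^2}\to0,\qquad \frac1{\log N}\sum_{n\le N}\frac{g_n^2}{n^2}\to8 .$$
Since $\zeta_n^3-g_n^3=o(1+g_n^2)$, these limits are incompatible.

## APPENDIX A: COUPLING OF MARTINGALES

We prove Lemma 2. The argument combines smoothing by future Gaussian increments, as in Bolthausen [23], with a dyadic decomposition in the spirit of [3].

Put $\ell_i=\lceil\lambda_i^2\rceil$ and $r_i(t)=\min(1,(t-i)_+/\ell_i)$. Define paths
$$Y^i_t=\sum_{j\le t}Z_j+\sum_{j\le i}e_jr_j(t),\qquad t\le T .$$
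Thus $Y^0$ is a Gaussian walk. The path $Y^T$ differs from $\sum_{i\le t}(Z_i+e_i)$ by at most $\sum_{i\le t}\lambda_i\mathbf 1_{t-i<\ell_i}$, which is within the bound (7). It suffices to couple $Y^{i-1}$ with $Y^i$ so that they agree for $t<i$, and so that for $t\ge i$ each coordinate of their difference is bounded in $L^q$ by the $i$-th term of (7). Gluing these couplings then proves the lemma.

Fix $i$, write $e,\lambda,\ell,\theta$ for $e_i,\lambda_i,\ell_i,\theta_i$, and condition on $\mathcal F_{i-1}$. Extend the Gaussian sequence beyond $T$. The path $Y^i$ is obtained from $Y^{i-1}$ by adding $e/\ell$ to each of $Z_{i+1},\dots,Z_{i+\ell}$, and these vectors are independent of $(Z_i,e)$. By the Gaussian shift formula,
$$\mathbf E\phi(Y^i)-\mathbf E\phi(Y^{i-1})=\mathbf EF\phi(Y^{i-1}),$$
where
$$F=\mathbf E\Big[\exp\Big(\frac e\ell\cdot\sum_{j=1}^\ell Z_{i+j}-\frac{|e|^2}{2\ell}\Big)-1\ \Big|\ Z_i,\dots,Z_{i+\ell}\Big],\qquad \|F\|_q\le C_q\lambda/\sqrt\ell .$$

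For $L>\ell$ put $S_L=L^{-1/2}(Z_i+\dots+Z_{i+L-1})$ and $F_L=\mathbf E[F\mid S_L]$. For any polynomial $Q$,
$$\mathbf EF_LQ(S_L)=\mathbf E\big[Q(S_L+e/\sqrt L)-Q(S_L)\big].$$
So the Hermite expansion of $F_L$ has no terms of degree 0 or 1, and its part of degree 2 has $L^2$ norm at most $\theta/L$.

Also, $F_L$ is the image of $F_{\ell+1}$ under the Ornstein–Uhlenbeck operator with correlation $\varrho=((\ell+1)/L)^{1/2}$. Use Gaussian hypercontractivity when $(q-1)\varrho^2\le1$, and $\|F_L\|_q\le\|F\|_q$ otherwise. In both cases
$$\|F_L\|_q\le C_q\big(\theta/L+\lambda\ell/L^{3/2}\big).$$

Let $L_j=2^j(\ell+1)$. Then $F=\sum_{j\ge0}G_j$ in $L^q$, where $G_0=F-F_{L_0}$ and $G_j=F_{L_{j-1}}-F_{L_j}$. Each $G_j$ is a function of $Z_i,\dots,Z_{i+L_j-1}$ with zero mean given $S_{L_j}$, and
$$\|G_j\|_q\le C_q\big(\theta/L_j+\lambda\ell/L_j^{3/2}\big).$$

Apply (iv) conditionally on $S_{L_j}$, in the subspace where these $L_j$ increments sum to zero. Taking partial sums of the resulting vector field, we get
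$$\mathbf EG_j\phi(Y^{i-1})=\mathbf E\,V^j\cdot\nabla\phi(Y^{i-1}).$$
The component $V^j_t$ vanishes unless $0\le t-i<L_j$, and its coordinates have $L^q$ norm at most $2\sqrt{L_j}\|G_j\|_q$. Hence $V=\sum_jV^j$ vanishes for $t<i$, and for $t\ge i$
$$\|V_{tk}\|_q\le C_q\sum_{j:\,L_j>t-i}\Big(\frac\theta{\sqrt{L_j}}+\frac{\lambda\ell}{L_j}\Big)\le C_q\Big(\frac\theta{\sqrt{t-i+1}}+\frac{\lambda\ell}{t-i+1}\Big).$$
Remove the conditioning and apply (6). ∎

## APPENDIX B: AUXILIARY ESTIMATES

**Proof of Lemma 1.** The method is that of [5,7]. We treat $H=X_n/\sqrt n$. For $X_{n-1}/\sqrt n$, the averages below acquire only an extra $O(1/n)$.

Suppose that a symmetric matrix $A$ has independent centered entries of variance at most $1/n$, bounded by $1/b$, where $1\le b\le n^{1/10}$. By [24, Theorem 2.7] and the concentration inequality stated there,
$$\mathbf P\big(\|A\|\ge2+C\sqrt{\log n}/b+x\big)\le2e^{-cb^2x^2}.$$
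Apply this to the off-diagonal part of $H$ with $b=n^{\alpha/5}$. The diagonal part is $O_\prec(\psi)$, so $\|H\|\le2+\eta^2/8$ on an overwhelming event. For $x\in[-2,2]$ we have $|1-vx+v^2|\ge\eta^2/4$. Therefore $\|K\|\le8\eta^{-2}$, and the same holds for all principal submatrices.

Let $K^{(i)}$ correspond to deleting row and column $i$, and let $h$ be that column without its diagonal entry. Put
$$z_i=1+v^2-\frac{v^2}n\operatorname{tr}K^{(i)},\qquad y_i=vH_{ii}+v^2\Big(h\cdot K^{(i)}h-\frac1n\operatorname{tr}K^{(i)}\Big).$$
Schur's formulas read
$$K_{ii}=\frac1{z_i-y_i},\qquad \operatorname{tr}K-\operatorname{tr}K^{(i)}=K_{ii}\big(1+v^2h\cdot(K^{(i)})^2h\big). \tag{B1}$$
The second expression is $O_\prec(1)$, also for submatrices, which proves the last claim of the lemma.

By (5), $y_i\prec\psi$. A polynomially fine net makes this uniform in $v$. With $t=n^{-1}\operatorname{tr}K-1$, averaging (B1) gives
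$$t(1-v^2-v^2t)=n^{-1}\sum_iK_{ii}y_i+O_\prec(1/n)=O_\prec(\psi). \tag{B2}$$
Since $t(0)=0$ and $|1-v^2|\ge\eta/2$, continuity along rays yields $t\prec\psi$. Thus $z_i$ and $K_{ii}$ equal $1+O_\prec(\psi)$.

The $2\times2$ Schur complement and (5) give $K_{ij}\prec|H_{ij}|+\psi\prec\psi^{1/2}$. Furthermore $\sum_jK_{ij}=K_{ii}(1+vh\cdot K^{(i)}\mathbf 1)$, where $\mathbf 1$ is the vector of ones. By Hoeffding's inequality this is $O_\prec((n\psi)^{1/2})$.

It remains to improve the bound on $t$. By the Lipschitz bound on the overwhelming event, we may assume $|\Im v|\ge n^{-10}$. Then $K$, $K^{(i)}$ and $1/z_i$ are deterministically bounded by a power of $n$, so expectations may be taken.

Subtract from $\operatorname{tr}K-\operatorname{tr}K^{(i)}$ the quantity $(1+v^2n^{-1}\operatorname{tr}(K^{(i)})^2)/z_i$, which does not depend on row $i$. By (B1) and (5), the remainder is $O_\prec(1)$, and its second moment given the minor is $O_\prec(1/n)$. The Burkholder–Rosenthal inequality for the martingale exposing the columns gives $t-\mathbf Et\prec1/n$.

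Finally, $\mathbf EK_{ii}y_i=\mathbf E[K_{ii}y_i^2/z_i]\prec1/n$. Taking expectations in (B2) gives $\mathbf Et\,(1-v^2-v^2\mathbf Et)\prec1/n$, and therefore $\mathbf Et\prec1/n$. ∎

**Proof of Lemma 3.** We first replace the contribution of the small entries by a Gaussian vector. That vector then smooths the contribution of the large entries. Put $M=\|w_1\|_\infty\prec n^{1/4}$.

*A concentration bound.* Let $(g_i,p_i,p_i')$ be independent identically distributed triples, where $p_i,p_i'$ are centered, $O(M)$, and have bounded fourth moments. Let $U,U'$ be among the $U_k$. If $Q$ is one of
$$n^{-1}\sum_ig_i,\qquad n^{-1}\sum_ig_i(Up)_i,\qquad n^{-1}\sum_ig_i(Up)_i(U'p')_i,$$
then
$$\|Q-\mathbf EQ\|_q\le C_qn^{-1/2+C\delta}\|g_1\|_q . \tag{B3}$$

To prove this we use decoupling [25, Theorem 3.1.1]: the $L^q$ norm of a sum over distinct indices is bounded by a constant times that of the same sum with an independent copy of the sample for each index.

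For constant $g_i$, the linear form is handled by Rosenthal's inequality and the row sum bound in (8). The form $p\cdot UU'p'$ is handled by Rosenthal's inequality on the diagonal, and by decoupling and (5) off it.

For centered $g_i$, split $Q$ into sums over distinct indices and decouple. Each sum becomes $n^{-1}\sum g_ic_i$ with $c$ independent of $g$. The $c_i$ are built from $(Up)_i$, $(U'p')_i$ and $\sum_jU_{ij}U'_{ij}p_jp'_j$, where $p$ and $p'$ may now come from independent copies. These are all $O_\prec(1)$, by Rosenthal's inequality and (8). The Marcinkiewicz–Zygmund inequality in $g$ gives (B3).

*Splitting.* Let $L=n^{C_0\delta}$, with $C_0$ a large constant, and let $\mathcal G$ be generated by the variables $w_i\mathbf 1_{|w_i|>L}$. Put $\bar w_i=\mathbf E[w_i\mid\mathcal G]$ and $u_i=\mathbf E[w_i^2\mid\mathcal G]-1$. Both have variance $O(L^{-2})$. The vector $\bar Y=\mathbf E[Y\mid\mathcal G]$ has coordinates
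$$\bar Y_2=cn^{-1/2}\sum_iu_i,\qquad \bar Y_k=n^{-1/2}\bar w\cdot U_k\bar w .$$
For $k\ge3$, decoupling and Rosenthal's inequality give $\bar Y_k\prec L^{-1}+n^{-1/4}$, with an exponent independent of $C_0$. We fix $C_0$ so that $\mathbf E|\bar Y|^2\le n^{-\delta}$, and so that $\sum_{k\ge3}\bar Y_k^2\le1$ on an overwhelming event.

The summands of $\bar Y_2$ are bounded by a number $b\ge1$ with $b=o(\sqrt{\log n})$. Put $\varrho=(b\sqrt{\log n})^{1/2}$, so that $\varrho/b\to\infty$. Bennett's inequality gives
$$\mathbf P(|\bar Y_2|>\varrho/4)\le2(Cn^{-\delta})^{\varrho/(4b)} .$$
Thus, on an overwhelming event,
$$|\bar Y|\le\varrho/2,\qquad\text{where }\varrho=o(\sqrt{\log n}). \tag{B4}$$
Let $\Sigma=\operatorname{Cov}(Y-\bar Y)$, so that $\|\Sigma-I\|=o(1)$. Let $G$ be an independent centered Gaussian vector with covariance $\Sigma$.

*Small entries.* Here we adapt the method of Bonis [26]. Let $w_i'$ be conditionally independent copies of $w_i$ given $\mathcal G$, and let $\Delta_i$ be the change in $Y$ when $w_i$ is replaced by $w'_i$. Define $\Delta_i^*$ by
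$$\Delta^*_{i2}=\Delta_{i2},\qquad \Delta^*_{ik}=n^{-1/2}(w_i'-w_i)\big(U_k(w+\bar w)\big)_i .$$
Both $\Delta_i$ and $\Delta_i^*$ change sign when $w_i$ and $w_i'$ are exchanged. Also $\sum_i\mathbf E[\Delta_i^*\mid w]=-(Y-\bar Y)$. Hence $\Gamma=\frac12\sum_i\Delta_i^*\Delta_i^T$ has mean $\Sigma$.

Either $w_i'=w_i$, or both are bounded by $L$. So $\Delta_i,\Delta_i^*\prec n^{-1/2}$, and (B3) gives $\Gamma-\Sigma\prec n^{-1/2}$. Choose $\theta_0=n^{-1/2+C\delta}$ so that the indicators $\chi_i=\mathbf 1_{|\Delta_i|\le\theta_0}$ all equal 1 on an overwhelming event.

For $\theta_0\le\theta\le\pi/2$ put
$$Y_\theta=\bar Y+(Y-\bar Y)\cos\theta+G\sin\theta,\qquad h_i=\Delta_i\cot\theta,\qquad \mathcal E_i=\exp\big(h_i\cdot\Sigma^{-1}G-\tfrac12h_i\cdot\Sigma^{-1}h_i\big).$$
Exchangeability and the Gaussian shift formula give $\mathbf E\,\chi_i(1+\mathcal E_i)\Delta_i^*\cdot\nabla\phi(Y_\theta)=0$. We may therefore apply (iii) with
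$$V_\theta=\sin\theta\sum_i(1-\chi_i)\Delta_i^*+\cos\theta\Big(\Sigma-\frac12\sum_i\chi_i\Delta_i^*\Delta_i^T\Big)\Sigma^{-1}G-\frac{\sin\theta}2\sum_i\chi_i\Delta_i^*\big(\mathcal E_i-1-h_i\cdot\Sigma^{-1}G\big).$$
When $\chi_i=1$ we have $|h_i|\le1$, and the last bracket has $L^q$ norm $O(|h_i|^2)$ with respect to $G$. Consequently $\|V_\theta\|_q\le C_qn^{-1/2+C\delta}/\theta$. Since also $Y_{\theta_0}-Y\prec n^{-1/2}$, we can couple $Y$ with $G+\bar Y$ within $O_\prec(n^{-1/2})$.

*Large entries.* Let $\bar G$ be an independent centered Gaussian vector with the covariance of $\bar Y$. Now let $\Delta_i$ be the change in $\bar Y$ when $w_i$ is resampled unconditionally. Obtain $\Delta_i^*$ from it by halving the coordinates $k\ge3$, and define $\Gamma$ as before. Exchangeability gives
$$\mathbf E\,\bar Y\cdot\nabla\phi(\bar Y)=\tfrac12\sum_i\mathbf E\,\Delta_i^*\cdot\big(\nabla\phi(\bar Y+\Delta_i)-\nabla\phi(\bar Y)\big),\qquad \mathbf E\Gamma=\operatorname{Cov}\bar Y .$$
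We have $\mathbf Ew_1^8\le M^\delta\mathbf E|w_1|^{8-\delta}\prec1$. So (B3) with $q=2$ gives $\mathbf E\|\Gamma-\mathbf E\Gamma\|\prec n^{-1/2}$. The bounded sixth moments give $\sum_i\mathbf E|\Delta_i|^3\prec n^{-1/2}$.

Differentiate $\mathbf E\phi(\sqrt t\,\bar Y+\sqrt{1-t}\,\bar G)$ in $t$, and use Taylor's formula in the identity above. This yields
$$|\mathbf E\phi(\bar Y)-\mathbf E\phi(\bar G)|\le n^{-1/2+C\delta}\big(\|\nabla^2\phi\|_\infty+\|\nabla^3\phi\|_\infty\big). \tag{B5}$$

Multiply all vectors by $\Sigma^{-1/2}$, so that $G$ has the standard Gaussian law $\gamma$. Let $\hat Y$ and $\hat G$ be $\bar Y$ and $\bar G$, set to zero when their norm exceeds $\varrho$. By (B4) and the Gaussian tail bound, they are unchanged on an overwhelming event.

Let $g$ have norm at most 1 in $L^{q/(q-1)}(\gamma)$, and put
$$\phi(x)=\mathbf Eg(G+x)=\mathbf E\,g(G)e^{x\cdot G-|x|^2/2}.$$
On $|x|\le2\varrho$, this function and its first three derivatives are bounded by $C_qe^{C_q\varrho^2}=n^{o(1)}$. Multiply $\phi$ by a smooth cutoff, equal to 1 on $|x|\le\varrho$ and supported in $|x|\le2\varrho$, and apply (B5). By duality, the laws of $G+\hat Y$ and $G+\hat G$ differ by $F\gamma$, where $\|F\|_{L^q(\gamma)}\le C_qn^{-1/2+C\delta}$.

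By Jensen's inequality and the symmetry of $\hat G$, the density of $G+\hat G$ with respect to $\gamma$ is at least $\exp(-\mathbf E|\hat G|^2/2)\ge1/2$. Divide the vector field given by (iv) by this density, and apply (6). This couples $G+\hat Y$ and $G+\hat G$ within $O_\prec(n^{-1/2})$.

In the original coordinates, $G+\bar G$ is Gaussian with covariance $\operatorname{Cov}Y=I+O_\prec(n^{-1/2})$. Standardizing it moves it by $O_\prec(n^{-1/2})$. ∎
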